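\documentclass{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tt}{(T(t))_{t \ge 0}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An elementary proof of the resolvent test for zero-class admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacob, Partington and Pott showed that, for three classes of $C_0$-semigroups, an observation operator is infinite-time zero-class admissible exactly when it satisfies a modified Weiss condition. A short self-contained proof of their theorem is given, in which no case of the Weiss conjecture is assumed. Contraction semigroups, which form the difficult class, are treated by applying the maximum principle to one explicit function of the resolvent.
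\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ generate a bounded $C_0$-semigroup $\Tt$ on a complex Hilbert space $H$. We are concerned with the observed system
\begin{align*}
\dot x(t) &= Ax(t), \qquad t \ge 0,\\
y(t) &= Cx(t),
\end{align*}
in which $C$ is a bounded operator from $D(A)$, with the graph norm, to a second Hilbert space $Y$. For $0<\eta\le\infty$, let $K_\eta\in[0,\infty]$ be the least constant such that
\[
\int_0^\eta \|CT(t)x\|^2 \, dt \le K_\eta^2 \|x\|^2, \qquad x \in D(A).
\]

\begin{definition}
We call $C$ {\em infinite-time admissible} if $K_\infty<\infty$, and {\em infinite-time zero-class admissible (ITZCA)} if moreover $K_\eta\to0$ as $\eta\to0$.
\end{definition}

The zero class originates in the work of Xu, Liu and Yung \cite{XLY} on exact observability. Infinite-time admissibility forces $\sqrt{\re s}\,\|C(sI-A)^{-1}\|$ to be bounded on the open right half-plane $\CC_+$; this is the {\em Weiss condition}. Jacob, Partington and Pott \cite[Theorem~3.3]{JPP} proved that (ITZCA) is characterized by the further requirement that this quantity tend to zero uniformly as $\re s\to\infty$. Their theorem covers contraction semigroups with finite-dimensional output, exponentially stable right-invertible semigroups, and analytic semigroups for which $(-A)^{1/2}$ is infinite-time admissible.

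The proof in \cite{JPP} quotes the sufficiency of the Weiss condition for these three classes from \cite{japa}, \cite{we} and \cite{leme}. It uses a direct sum construction to control the constants, and reaches the converse through an auxiliary condition on oscillatory integrals. Most of the difficulty lies in the theorem of Jacob and Partington \cite{japa} on contraction semigroups, which contains both the Carleson embedding theorem and Bonsall's reproducing kernel test for Hankel operators \cite{bonsall}. The shortest earlier route to that theorem known to us has two stages. One first passes to a functional model to obtain a vectorial Hankel operator, and then bounds this operator by the method of Treil \cite{treil}, which uses duality, Green's formula, the Littlewood--Paley identity and Uchiyama's lemma.

Here both stages are replaced by the computation of one Laplacian, carried out in the state space. No dilation, functional model or Hardy space theory is needed. The other two classes take a few lines each, and the direct sums and the auxiliary condition disappear. Beyond basic semigroup theory, the whole proof uses only Plancherel's theorem and the maximum principle.

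Section \ref{sec:adm} contains an explicit admissibility estimate for each of the three classes, together with the sources of the ideas involved. In Section \ref{sec:zero} we deduce the theorem.

\section{Resolvent estimates for admissibility}\label{sec:adm}

Inner products are linear in the first variable. We write $R(s)=(sI-A)^{-1}$, $M=\sup_{t\ge0}\|T(t)\|$ and
\begin{equation}\label{eq:m}
m_\lambda=\sup_{\re s\ge\lambda}\sqrt{\re s}\,\|CR(s)\|,\qquad \lambda>0.
\end{equation}
Thus $m_\lambda$ is non-increasing in $\lambda$. In this section we suppose that every $m_\lambda$ is finite, and we bound $K_\eta$ by a multiple of $m_{1/\eta}$.

We begin with contraction semigroups. The exponential weight and identity (\ref{eq:uch}) below come from Uchiyama's lemma (see \cite[Appendix~3]{Nik}). They were applied to Carleson embeddings by Petermichl, Treil and Wick \cite{PTW} and to Hankel operators by Treil \cite{treil}. Our inequality for the Laplacian is a pointwise counterpart of Treil's integral estimates, and our constant corresponds to his. Collecting such estimates in a single function is the Bellman function method; compare \cite{SV}. The new ingredient is the set of identities (\ref{eq:vv})--(\ref{eq:uu}), which allows this function to be written down directly from the resolvent.

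We use the maximum principle in the following form. If $U$ is bounded and continuous on $\overline{\CC_+}$ and subharmonic on $\CC_+$, then it lies below the Poisson integral $P$ of its boundary values, so that
\begin{equation}\label{eq:max}
U(\sigma)\le\frac1\pi\int_{\RR}\frac{\sigma}{\sigma^2+\omega^2}\,U(i\omega)\,d\omega,\qquad\sigma>0.
\end{equation}
(Apply the usual maximum principle to $U-P-\varepsilon\log|s+1|$ and let $\varepsilon\to0$.)

\begin{proposition}\label{prop:contr}
If $\Tt$ is a contraction semigroup and $Y=\CC$, then
\[
\int_0^\infty e^{-2\lambda t}|CT(t)x|^2\,dt\le 8e\,m_\lambda^2\|x\|^2,\qquad x\in D(A),\quad\lambda>0.
\]
\end{proposition}

\begin{proof}
Fix $x$ and $\lambda$. We may suppose that $C\ne0$, and scale $C$ so that $8e\,m_\lambda^2=1$. Write $\sigma=\re s$, $\partial=\partial/\partial s$ and $\dbar=\partial/\partial\bar s$, so that $4\partial\dbar$ is the Laplacian.

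Put $B=A^*-\lambda I$. Since $A^*$ is dissipative,
\[
[y,z]=-\ip{By}{z}-\ip{y}{Bz}
\]
is an inner product on $D(B)$, continuous for the graph norm. Let $\|\cdot\|_*$ be the associated norm. For every $s\in\CC$ we have
\begin{equation}\label{eq:form}
[y,z]=\ip{(sI-B)y}{z}+\ip{y}{(sI-B)z}-2\sigma\ip{y}{z}.
\end{equation}

For $\sigma>-\lambda$ define $u(s),v(s)\in H$ by
\[
\ip{z}{u(s)}=CR(\bar s+\lambda)z\quad(z\in H),\qquad v(s)=(sI-B)^{-1}x.
\]
The function $u$ is holomorphic, and $u'=-(sI-B)^{-1}u$ because $R'=-R^2$ and $R(\bar s+\lambda)^*=(sI-B)^{-1}$. In particular, $u'$ and $v$ are holomorphic with values in $D(B)$. Set
\[
f=\ip{u}{x},\qquad g=\ip{x-2\sigma v}{u},\qquad \varphi=8e\,\sigma\|u\|^2.
\]
We apply (\ref{eq:form}) to the pairs $(v,v)$, $(v,u')$ and $(u',u')$. As $2\sigma=s+\bar s$, this gives
\begin{align}
\|v\|_*^2&=2\re\ip{v}{x}-2\sigma\|v\|^2,\label{eq:vv}\\
[v,u']&=\ip{x-2\sigma v}{u'}-\ip{v}{u}=\dbar g,\label{eq:vu}\\
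\|u'\|_*^2&=-2\re\ip{u}{u'}-2\sigma\|u'\|^2=-\frac1{4e}\,\partial\dbar\varphi.\label{eq:uu}
\end{align}

The function to which we shall apply (\ref{eq:max}) is
\[
U=(1+e^{-\varphi})\bigl(|f|^2+\|v\|_*^2\bigr)-4\re\bigl(fg+\ip{v}{x}\bigr).
\]
It is smooth for $\sigma>-\lambda$. On $\overline{\CC_+}$, contractivity and (\ref{eq:m}) give
\begin{equation}\label{eq:bounds}
\|v\|\le\frac{\|x\|}{\sigma+\lambda},\qquad \|u\|^2\le\frac1{8e(\sigma+\lambda)},\qquad |g|\le3\|x\|\,\|u\|,\qquad 0\le\varphi\le1,
\end{equation}
and together with (\ref{eq:vv}) these show that $U$ is bounded there. On the imaginary axis $\varphi=0$, $g=\bar f$ and $\|v\|_*^2=2\re\ip{v}{x}$, so
\[
U(i\omega)=-2|f(i\omega)|^2,\qquad\omega\in\RR.
\]

To see that $U$ is subharmonic on $\CC_+$, let $F$ be either $f$ or $v$, measured by $|\cdot|$ or $\|\cdot\|_*$ respectively. Since $F$ is holomorphic, the product rule gives
\begin{equation}\label{eq:uch}
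\partial\dbar\bigl(e^{-\varphi}\|F\|^2\bigr)=e^{-\varphi}\bigl(\|F'-(\partial\varphi)F\|^2-\|F\|^2\,\partial\dbar\varphi\bigr).
\end{equation}
By (\ref{eq:uu}) and $\varphi\le1$, this is at least $4\|F\|^2\|u'\|_*^2$. Also $\partial\dbar\|F\|^2=\|F'\|^2$, the function $\ip{v}{x}$ is holomorphic, and $\partial\dbar(fg)=f'[v,u']+f[v',u']$ by (\ref{eq:vu}). Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
\partial\dbar U&\ge|f'|^2+\|v'\|_*^2+4\bigl(|f|^2+\|v\|_*^2\bigr)\|u'\|_*^2-4\bigl(|f'|\,\|v\|_*+|f|\,\|v'\|_*\bigr)\|u'\|_*\\
&=\bigl(|f'|-2\|v\|_*\|u'\|_*\bigr)^2+\bigl(\|v'\|_*-2|f|\,\|u'\|_*\bigr)^2\ge0.
\end{align*}

Now (\ref{eq:max}) and (\ref{eq:bounds}) yield, for $\sigma>0$,
\[
\frac1{2\pi}\int_\RR\frac{\sigma^2}{\sigma^2+\omega^2}\,|f(i\omega)|^2\,d\omega\le-\frac\sigma4\,U(\sigma)\le\|x\|^2+\sigma|f(\sigma)|\,|g(\sigma)|.
\]
Let $\sigma\to\infty$. Then $g(\sigma)\to0$ by (\ref{eq:bounds}), while $\sigma|f(\sigma)|=|C\sigma R(\sigma+\lambda)x|$ stays bounded, because $x\in D(A)$ and $\sigma R(\sigma+\lambda)$ is a contraction for the graph norm. By monotone convergence, $\frac1{2\pi}\int_\RR|f(i\omega)|^2\,d\omega\le\|x\|^2$. Since
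\[
\overline{f(i\omega)}=CR(\lambda-i\omega)x=\int_0^\infty e^{i\omega t}e^{-\lambda t}CT(t)x\,dt,
\]
Plancherel's theorem completes the proof.
\end{proof}

For the other two classes we adapt known arguments so as to record the dependence on $\eta$. A semigroup is {\em right-invertible} if $T(t)$ has a bounded right inverse for one, and hence for every, $t>0$. The treatment of this class by Plancherel's theorem goes back to Weiss \cite{we}; see also \cite[Chapter~5]{tuwe}.

\begin{proposition}\label{prop:right}
If $T(1)Z=I$ for some $Z\in\LL(H)$, then
\[
K_\eta^2\le8M^4\|Z\|^2\,m_{1/\eta}^2,\qquad0<\eta\le1.
\]
\end{proposition}

\begin{proof}
Let $\lambda=1/\eta$ and $z\in D(A)$. The Laplace transform of $tCT(t)z$ is $CR(s)^2z$, so two applications of Plancherel's theorem on the line $\re s=\lambda$ give
\[
\int_0^\infty(\lambda te^{-\lambda t})^2\|CT(t)z\|^2\,dt\le\lambda m_\lambda^2\int_0^\infty e^{-2\lambda t}\|T(t)z\|^2\,dt\le\tfrac12M^2m_\lambda^2\|z\|^2.
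\]
As $\lambda te^{-\lambda t}\ge2e^{-2}>\frac14$ on $[\eta,2\eta]$, it follows that
\begin{equation}\label{eq:delay}
\int_0^\eta\|CT(t)T(\eta)z\|^2\,dt\le8M^2m_\lambda^2\|z\|^2.
\end{equation}
Given $x\in D(A)$, apply (\ref{eq:delay}) to $z_n=nR(n)T(1-\eta)Zx$ and let $n\to\infty$. Then $z_n\to T(1-\eta)Zx$ in $H$ and $T(\eta)z_n=nR(n)x\to x$ in $D(A)$, which gives the estimate.
\end{proof}

In the analytic case the sufficiency of the Weiss condition is due to Le Merdy \cite{leme}, and Bounit, Driouich and El-Mennaoui \cite{BDE} gave an elementary proof. The argument below is of the same kind. It combines the familiar bound $\|CT(t)\|=O(t^{-1/2})$, for which see also \cite{haak}, with Hardy's inequality.

\begin{proposition}\label{prop:anal}
Suppose that $\Tt$ is analytic and that $S=(-A)^{1/2}$ satisfies $\int_0^\infty\|ST(t)x\|^2\,dt\le L^2\|x\|^2$ for $x\in D(A)$. Then, with $a=M+2M^2L^2$,
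\[
K_\eta^2\le a^2(2+108M^2L^4)\,m_{1/\eta}^2,\qquad\eta>0.
\]
\end{proposition}

\begin{proof}
For $x\in D(A)$ we have $t\|ST(t)x\|^2\le M^2\int_0^t\|ST(r)x\|^2\,dr$. Thus $\|ST(t)\|\le MLt^{-1/2}$ and $\|AT(t)\|\le\|ST(t/2)\|^2\le2M^2L^2/t$. For $0<t\le\eta$ we obtain
\[
\|CT(t)\|\le\|CR(1/t)\|\,\|(t^{-1}I-A)T(t)\|\le a\,m_{1/\eta}\,t^{-1/2}.
\]
The output $y(t)=CT(t)x$ has derivative $y'(t)=-CT(t/3)\,(ST(t/3))^2x$ for $t>0$. Hence
\begin{equation}\label{eq:y}
\sqrt\eta\,\|y(\eta)\|\le a\,m_{1/\eta}\|x\|,\qquad t\|y'(t)\|\le3aML\,m_{1/\eta}\|ST(t/3)x\|\quad(0<t\le\eta).
\end{equation}
Integration by parts gives
\[
\int_0^\eta\|y\|^2\,dt=\eta\|y(\eta)\|^2-2\re\int_0^\eta\ip{ty'}{y}\,dt
\le\eta\|y(\eta)\|^2+2\int_0^\eta\|ty'\|^2\,dt+\frac12\int_0^\eta\|y\|^2\,dt.
\]
Move the last term to the left, insert (\ref{eq:y}), and use $\int_0^\infty\|ST(t/3)x\|^2\,dt\le3L^2\|x\|^2$.
\end{proof}

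\section{The modified Weiss condition and zero-class admissibility}\label{sec:zero}

The condition introduced in \cite{JPP} asks for a bound $\|CR(s)\|\le\mu(\re s)/\sqrt{\re s}$ on $\CC_+$, where $\mu$ is a bounded positive function tending to $0$ at infinity. In the notation (\ref{eq:m}) it reads as follows.

\begin{itemize}
\item (B1) $\ \sup_{\lambda>0}m_\lambda<\infty$, and $m_\lambda\to0$ as $\lambda\to\infty$.
\end{itemize}

We can now prove \cite[Theorem~3.3]{JPP}.

\begin{theorem}\label{thm:main}
Suppose that $A$ generates a bounded $C_0$-semigroup $\Tt$ on $H$, that $C\in\LL(D(A),Y)$, and that we are in one of these cases:
\begin{enumerate}
\item the semigroup is contractive and $\dim Y<\infty$;
\item the semigroup is right-invertible and exponentially stable;
\item the semigroup is analytic and $(-A)^{1/2}$ is infinite-time admissible.
\end{enumerate}
Then (ITZCA) and (B1) are equivalent. When they hold,
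\begin{equation}\label{eq:rate}
K_\eta\le c\,m_{1/\eta},\qquad0<\eta<\infty,
\end{equation}
where $c$ depends only on $\dim Y$ in case (1), and only on the semigroup in cases (2) and (3).
\end{theorem}

\begin{proof}
(B1) $\implies$ (ITZCA). Since $K_\infty=\sup_{\eta<\infty} K_\eta$, it suffices to prove (\ref{eq:rate}).

In case (1) we take $\lambda=1/\eta$, as in \cite{JPP}, so that $e^{-2\lambda t}\ge e^{-2}$ on $[0,\eta]$. Applying Proposition \ref{prop:contr} to each coordinate of $C$ in an orthonormal basis of $Y$ gives $K_\eta^2\le8e^3(\dim Y)\,m_{1/\eta}^2$.

In case (2), Proposition \ref{prop:right} gives (\ref{eq:rate}) for $\eta\le1$. For $\eta>1$ we have $m_1\le m_{1/\eta}$, and cutting $[0,\infty)$ into unit intervals shows that $K_\eta^2\le K_1^2\sum_{n\ge0}\|T(n)\|^2$. The series converges by exponential stability.

Case (3) is Proposition \ref{prop:anal}.

(ITZCA) $\implies$ (B1). Let $x\in D(A)$, $\re s\ge\lambda>0$ and $\eta>0$. Split the integral $CR(s)x=\int_0^\infty e^{-st}CT(t)x\,dt$ at $t=\eta$ and apply the Cauchy--Schwarz inequality to each part. As $D(A)$ is dense in $H$, we obtain
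\[
\sqrt2\,m_\lambda\le K_\eta+e^{-\lambda\eta}K_\infty.
\]
So $m_\lambda$ is bounded. Letting first $\lambda\to\infty$ and then $\eta\to0$ shows that $m_\lambda\to0$.
\end{proof}

\begin{remark}
{\rm The constants in cases (2) and (3) must involve more than the stability and sectoriality bounds of the semigroup. Jacob and Zwart \cite{JZ} constructed an exponentially stable analytic semigroup, diagonal in a conditional basis $(\phi_n)$, and a functional $C$ that satisfies the Weiss condition but is not admissible. The restrictions of this system to the spans of $\phi_1,\dots,\phi_N$ belong to both cases. Their stability, sectoriality and Weiss bounds are uniform in $N$, yet their constants $K_\infty$ are unbounded. The list of parameters in \cite[Proposition~2.1]{JPP} therefore needs to be supplemented by quantities such as $\|Z\|$ and $L$. The proof above does not use that proposition, and shows that the theorem is unaffected.}
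\end{remark}

\end{document}
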